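# Recognizing Trees of Cubicity $d$ is NP-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *cubicity* of a graph is the least $d$ such that the graph is the intersection graph of axis-parallel unit cubes in $\mathbb R^d$. We show that deciding whether a tree has cubicity at most $d$ is NP-complete for every fixed $d\ge 2$. In particular, recognizing the trees that are intersection graphs of axis-parallel unit squares is NP-complete. This settles a problem left open by Babu, Basavaraju, Chandran, Rajendraprasad & Sivadasan (2014), who gave a constant-factor approximation for the cubicity of trees. It also shows that no factor below $3/2$ can be achieved in polynomial time, unless P = NP.

## 1 Introduction

The *intersection graph* of a family of sets has one vertex per set, and an edge between any two sets that meet. For many kinds of geometric objects, it is hard to decide whether a given graph arises in this way. The difficulty often disappears when the graph is a tree. For instance, every tree is an intersection graph of disks, of segments, and of axis-parallel rectangles. In this paper, we study the same question for axis-parallel unit cubes.

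Roberts [16] defined the *cubicity* $\operatorname{cub}(G)$ of a graph $G$ as the least dimension in which $G$ is an intersection graph of axis-parallel unit cubes. Equivalently, it is the least number of unit interval graphs on $V(G)$ whose edge sets have intersection $E(G)$. Graphs of cubicity at most $1$ are recognized in polynomial time. Deciding whether the cubicity is at most $3$ is NP-complete [17], and so is deciding whether it is at most $2$ [6]. Moreover, the cubicity of $n$-vertex graphs cannot be approximated within $n^{1-\varepsilon}$ unless NP = ZPP [7].

Trees have unbounded cubicity. Babu et al. [1] approximated it within a constant factor, and left open whether computing it exactly is NP-hard. Bhore, Chakraborty, Das & Sen [3] returned to this problem, and showed how to recognize a subclass of the trees of cubicity at most $2$, in which the squares are stabbed by two horizontal lines. The trees of cubicity at most $1$ are the paths. We settle all the other dimensions.

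> **Theorem 1.** For every fixed $d\ge 2$, deciding whether a tree has cubicity at most $d$ is NP-complete.

The closest hardness results that we know of concern grids and unit disks. It is NP-hard to decide whether a tree has a unit-length grid embedding [2], or a weak unit disk contact representation [9]. Bowen et al. [5] and Bhore, Löffler, Nickel & Nöllenburg [4] proved hardness for unit disk contact and intersection representations, respectively, of trees with a *prescribed* plane embedding. As in these last two papers, we use trees whose representations must approximate a given shape. However, no embedding is prescribed here, and the shape is forced by volume alone.

The underlying volume bound is known [1, 8]: a tree of radius $R$ and cubicity at most $d$ has at most $2(2R+1)^d$ vertices. We construct trees that nearly attain this bound. Every representation of such a tree nearly fills a large cube, so these trees can serve as the pieces of a packing problem.

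**Organisation:** Section 2 contains the proof of Theorem 1. The reduction is described in Section 2.1 and analysed in Section 2.2. Section 3 lists some remaining questions.

**Notations:** We write $[n]=\{1,\dots,n\}$. The unit vectors of $\mathbb R^d$ are $e_1,\dots,e_d$, and $\mathbf 1=(1,\dots,1)$. Distances between points or sets in $\mathbb R^d$ are measured in the maximum norm $\|\cdot\|$. A *representation* of a graph places each vertex at a point of $\mathbb R^d$, the centre of its unit cube, so that two vertices are adjacent exactly when their points are at distance at most $1$.

**Convention:** The dimension $d\ge2$ is fixed throughout. Cubes are axis-parallel, and closed unless stated otherwise. A *packing* of cubes in a container places them inside it with pairwise disjoint interiors.

## 2 Proof of Theorem 1

We consider the following problem.

> **Tree $d$-Cubicity**
> **Input:** A tree $T$.
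> **Question:** Does $T$ have a representation in $\mathbb R^d$?

Our reduction is from the problem below.

> **$d$-Cube Packing**
> **Input:** Positive integers $a_1,\dots,a_n\le h$, all written in unary.
> **Question:** Can $d$-dimensional cubes of sides $a_1,\dots,a_n$ be packed in a cube of side $h$?

This problem is NP-complete with unary input. This was proved by Leung et al. [10] for $d=2$, and by Lu, Chen & Cha for $d=3$ [11] and for every $d>3$ [12].

We need two facts about packings. The first is a standard rounding argument.

**Proposition 2.** *Let $s_1,\dots,s_J,s$ be positive integers, and let $0\le\eta<1/(J+1)$. Suppose that cubes of sides $s_1-\eta,\dots,s_J-\eta$ can be packed in a cube of side $s+\eta$. Then cubes of sides $s_1,\dots,s_J$ can be packed in $[0,s]^d$ with all their corners at integer points.*

*Proof.* Write $j\prec_i j'$ if, in the $i$-th coordinate, cube $j$ ends no later than cube $j'$ begins. Each $\prec_i$ is a partial order, and any two cubes are comparable in at least one of these orders.

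Give cube $j$ the weight $s_j$. A chain of $\prec_i$ has total weight at most $s+(J+1)\eta<s+1$, hence at most $s$. Define the $i$-th coordinate of the lower corner of the new cube $j$ as the maximum weight of a chain of predecessors of $j$ in $\prec_i$. The new cubes lie in $[0,s]^d$, and cubes comparable in $\prec_i$ remain separated in the $i$-th coordinate. ∎

**Proposition 3.** *Let $N,A,s_1,\dots,s_n$ be positive integers. Suppose that $N^d-1$ cubes of side $A$, together with $n$ extra cubes of sides $s_1,\dots,s_n$, are packed in $[0,NA]^d$ with integer corners. Then the extra cubes can be packed in $[0,A]^d$.*

*Proof.* Identify each unit cell of the container with its lower corner. Call a set $X\subseteq\{0,\dots,NA-1\}$ *piercing* if $|X|=N$ and $X$ meets every interval of $A$ consecutive integers in this range. If $X_1,\dots,X_d$ are piercing, then each of the $N^d-1$ cubes of side $A$ contains a cell of $X_1\times\dots\times X_d$. Hence the extra cubes together contain at most one cell of this product.

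Residue classes modulo $A$ are piercing. Thus no two cells of the extra cubes are congruent modulo $A$.

For $0<j<N$, the set
$$\{A-1,\,2A-1,\dots,jA-1,\ jA,\,(j+1)A,\dots,(N-1)A\}$$
is also piercing. Use it in coordinate $i$, and use residue classes in the other coordinates. It follows that no extra cube contains two cells $u$ and $u+e_i$ with $u_i=jA-1$. Therefore, each extra cube lies in a single cube of the grid $A\mathbb Z^d$.

Translate each extra cube into $[0,A]^d$ by a vector of $A\mathbb Z^d$. Since no two of their cells are congruent, the result is a packing. ∎

Most of our construction takes place in the *diagonal lattice* $D$. Its vertices are the points of $\mathbb Z^d$ whose coordinates are all even or all odd, called *even* and *odd* points. Two vertices are adjacent if their difference belongs to $\{-1,1\}^d$. The graph $D$ is bipartite, and we draw its edges as straight segments.

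Given a subgraph $S$ of $D$, its *double* is obtained by subdividing every edge once. We place each original vertex $x$ at $2x$, and the subdivision vertex of each edge $xy$ at $x+y$.

**Observation 4.** *For every finite subgraph $S$ of $D$, induced or not, this placement is a representation of the double of $S$.*

*Proof.* The points $2x$ are even and the points $x+y$ are odd. Two distinct points of the same kind are at distance at least $2$. For an edge $xy$ and a vertex $z$, we have $\|2z-(x+y)\|\le1$ exactly when $z_i\in\{x_i,y_i\}$ for all $i$. By parity, this means that $z=x$ or $z=y$. In particular, distinct edges receive distinct points. ∎

Let $x$ be an even point, let $\delta\in\{-1,0,1\}^d$ be nonzero, and let $\ell$ be a positive even integer. Put $\delta^*_i=1$ if $\delta_i=0$, and $\delta^*_i=0$ otherwise. The *zigzag* $W(x,\delta,\ell)$ is the path of $D$ with vertices
$$x+t\delta-(t\bmod 2)\,\delta^*,\qquad t=0,1,\dots,\ell .$$
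It joins $x$ to $x+\ell\delta$, and stays within distance $1$ of the segment between these points.

### 2.1 The reduction

We first describe the gadget that imitates a cube, which we call a *block*. It consists of a sparse *skeleton*, which keeps the radius small, and many short paths called *snakes*, which fill the volume.

Let $L\ge 2^d+d+10$ be even, let $r$ be a positive multiple of $L^{d+2}$, and let $\Delta\subseteq\{-1,0,1\}^d\setminus\{0\}$. Put $r'=r-L^2$ and $Q'=[-r',r']^d$.

**The skeleton.** Take the union of the following zigzags.

- **(a)** $W(x,\delta,L^2)$, whenever $x$ and $x+L^2\delta$ belong to $L^2\mathbb Z^d\cap Q'$.
- **(b)** $W(x,e_i,L)$, whenever $x$ and $x+Le_i$ belong to $L\mathbb Z^d\cap Q'$.
- **(c)** $W(r'\delta,\delta,L^2)$, for each $\delta\in\Delta$.

Consider the cells $x+[0,L]^d\subseteq Q'$ with $x\in L\mathbb Z^d$. Such a cell is *free* if its interior meets no zigzag of type (a) with $\delta\in\{-1,1\}^d$. Every other zigzag of type (a) or (b) has a coordinate that stays in an interval $[jL-1,jL]$ with $j\in\mathbb Z$. Zigzags of type (c) avoid the interior of $Q'$. Hence,
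$$\text{if the cell with lower corner $x$ is free, no zigzag meets } x+(0,L-1)^d. \tag{1}$$

For each free cell, add a pendant edge from its lower corner $x$ to the new vertex $x+\mathbf 1$, the *port* of the cell. The skeleton $S(r,\Delta)$ is a breadth-first spanning tree of the resulting graph, rooted at $0$.

The points $r\delta$, for $\delta\in\Delta$, are the *terminals*. They have depth $r$. Apart from its terminals, the skeleton lies in the open cube $(-r,r)^d$, which we call its *domain*.

**The snake.** Put $\lambda=1+1/L$ and $q=2L-9$. Let $y_1=0,y_2,\dots,y_{q^{d-1}}$ be a Hamiltonian path of the grid $\{0,\dots,q-1\}^{d-1}$. The snake consists of the following points of $\mathbb R\times\mathbb R^{d-1}$.

- For each $j$, a *row* of points $(\lambda t/2,\ \lambda y_j)$, where $t=0,\dots,2q-2$.
- For each $j<q^{d-1}$, a *connector* $(\xi_j,\ \lambda(y_j+y_{j+1})/2)$. Here $\xi_j=\lambda(q-1)+1$ if $j$ is odd, and $\xi_j=-1$ if $j$ is even.

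Since $\lambda/2\le1<\lambda$, each row represents a path, and there are no edges between different rows. Connector $j$ is adjacent to one end of row $j$, to one end of row $j+1$, and to no other row point. Two connectors on the same side come from disjoint grid edges, so they are at distance at least $\lambda$. Thus the snake represents a path on $2q^d-1$ vertices that starts at the origin.

**The block.** The block $T(r,\Delta)$ is obtained from the double of $S(r,\Delta)$ as follows. For each port, add a copy of the snake path and join its first vertex to the port.

**The tree $T$.** Let $(a_1,\dots,a_n;h)$ be an instance of $d$-Cube Packing. Define
$$b=2n+2,\qquad m=2b(n+2),\qquad A=hm+2b,\qquad s_i=a_im-2b,$$
$$k=A^d,\qquad N=2k+1,\qquad \varepsilon=\frac1{N^d+n+1}.$$
Let $L$ be the least even integer larger than $18d(A/\varepsilon)^d$, and put $g=L^{d+2}$. For a positive even integer $s$, a block or skeleton of *size* $s$ is one with $r=gs/2$. Note that $A$ and all the $s_i$ are positive and even.

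We build a tree $S$ in three steps.

1. **The frame.** Let $Z=\{-k,\dots,k\}^d\setminus\{e_1\}$. The *parent* of $z\in Z\setminus\{0\}$ is obtained by moving every coordinate of maximum absolute value one unit towards $0$. There is one exception: the parent of $2e_1$ is $e_1+e_2$. This defines a tree on $Z$ in which $z$ has depth $\|z\|$.

   For each $z\in Z$, take a skeleton of size $A$, where $\Delta$ consists of the vectors $z'-z$ for the neighbours $z'$ of $z$ in this tree. Translate the skeleton by $gAz$. The skeletons of two neighbours $z,z'$ share the terminal $gA(z+z')/2$.

   Different pairs of neighbours give different terminals. Indeed, for a non-exceptional pair, rounding $(z+z')/2$ away from zero gives the child. The exceptional midpoint $(3/2,1/2,0,\dots,0)$ is the only one whose non-integer coordinates differ in absolute value. As the domains are disjoint, the union of these skeletons is a subtree of $D$.

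2. **The stem.** The frame avoids the open cube $\Omega$ of side $gA$ centred at $gAe_1$. The lower corner of $\Omega$ is $o=\frac{gA}2(1,-1,\dots,-1)$, which is a terminal of the skeleton indexed by $0$. We use the local coordinates
$$\langle x\rangle=o+g(x+b\mathbf 1),$$
so that $\Omega=\langle(-b,hm+b)^d\rangle$. Add the straight path of $D$ from $o=\langle-b\mathbf 1\rangle$ to $\langle-\mathbf 1\rangle$, called the *stem*.

3. **The items.** For each $i\in[n]$, take a new skeleton of size $s_i$ with $\Delta=\{-\mathbf 1\}$. Join its terminal to the stem vertex $\langle-i\mathbf 1\rangle$ by a new path with exactly $gA^d$ edges, called its *tether*. These skeletons and tethers are added as abstract graphs, without positions in $D$.

The tree $T$ is obtained from $S$ by subdividing every edge once and attaching a snake path to every port. It contains $N^d-1$ frame blocks and $n$ item blocks.

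The correctness of the reduction is proved in three steps.

- **(i)** Proposition 5 shows that blocks can be represented, and that they have almost as many vertices as their radius allows.
- **(ii)** Proposition 6 turns a representation of $T$ into a packing.
- **(iii)** Proposition 7 turns a packing into a representation of $T$.

### 2.2 The proofs

**Proposition 5.** *The block $T(r,\Delta)$ has the following properties.*

1. *The representation of the double of $S(r,\Delta)$ extends to a representation of the block, with all snake vertices in $[-2r',2r']^d$.*
2. *Every vertex has depth at most $2r(1+1/L)-1/2$.*
3. *There are at least $2(4r)^d(1-7d/L)$ snake vertices.*

*Proof.* For a free cell with lower corner $x$, translate the snake by $2x+3\cdot\mathbf 1$. Since $\lambda(q-1)<q+1$, it then lies in $2x+[2,2L-4]^d$. Thus different snakes are at distance more than $1$ from each other.

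By (1), the only points of the doubled skeleton in $2x+(0,2L-2)^d$ are $2x+\mathbf 1$ and the port $2x+2\cdot\mathbf 1$. The former is at distance at least $2$ from the snake, in the second coordinate. The port is at distance $1$ from the first vertex of the snake. Every other snake point has a positive coordinate before the translation, so it is at distance more than $1$ from the port. This proves the first property.

A point $x\in L^2\mathbb Z^d\cap Q'$ is reached from $0$ in $\|x\|\le r'$ steps along zigzags of type (a). Every point of $L\mathbb Z^d\cap Q'$ is reached in at most $dL^2$ further steps. Every remaining vertex of the skeleton needs at most $L^2$ more. Hence the skeleton has depth at most $r+dL^2$, and the block has depth at most
$$2r+2dL^2+2(2L)^d\ \le\ 2r+2L^{d+1}-\tfrac12\ \le\ 2r(1+1/L)-\tfrac12 .$$

Finally, a cube of the grid $L^2\mathbb Z^d$ contains $L^d$ cells. It has $2^{d-1}$ long diagonals, each passing through the interiors of $L$ cells. So the proportion of cells that are not free is at most $(2/L)^{d-1}\le2/L$. We also have $r'\ge r(1-1/L)$, and each snake has at least $2(2L-10)^d$ vertices. The number of snake vertices is therefore at least
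$$\Big(1-\frac2L\Big)\Big(\frac{2r}L\Big)^d\Big(1-\frac1L\Big)^d\cdot 2(2L)^d\Big(1-\frac5L\Big)^d\ \ge\ 2(4r)^d\Big(1-\frac{7d}L\Big).\qquad∎$$

**Proposition 6.** *If $\operatorname{cub}(T)\le d$, then $(a_1,\dots,a_n;h)$ is a yes-instance of $d$-Cube Packing.*

*Proof.* Take a representation of $T$ by unit cubes. Translate it so that the root of the frame block indexed by $0$ is at the origin, and scale it by $1/(2g)$.

In $S$, the path from this root to any other frame root has at most $kgA$ edges. The path to the root of item $i$ has at most
$$\frac{gA}2+gb+gA^d+\frac{gs_i}2\ \le\ g(A^d+2A)\ \le\ kgA$$
edges. These lengths double in $T$. Hence, after scaling, the roots of all blocks lie in $[-kA,kA]^d$.

Consider two distinct blocks, of sizes $s,\tilde s\le A$, with roots at $c,\tilde c$. Let $Q$ and $\tilde Q$ be the cubes centred at $c$ and $\tilde c$ with sides $s(1+1/L)$ and $\tilde s(1+1/L)$. By Proposition 5, the cubes of the snake vertices of the two blocks lie in $Q\cup\tilde Q$, and their volumes add up to at least $2(s^d+\tilde s^d)(1-7d/L)$.

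No point belongs to three of these cubes, because $T$ has no triangle. Therefore
$$\operatorname{vol}(Q\cup\tilde Q)\ge(s^d+\tilde s^d)(1-7d/L).$$
Since $(1+1/L)^d\le1+2d/L$, we obtain
$$\operatorname{vol}(Q\cap\tilde Q)\ \le\ (s^d+\tilde s^d)\frac{9d}L\ \le\ \frac{18dA^d}L\ <\ \varepsilon^d .$$
It follows that the cubes of sides $s-\varepsilon$ and $\tilde s-\varepsilon$ centred at $c$ and $\tilde c$ are disjoint. Otherwise, the cube of side $\varepsilon$ centred at a common point would lie in $Q\cap\tilde Q$.

We have thus packed $N^d-1$ cubes of side $A-\varepsilon$, together with cubes of sides $s_1-\varepsilon,\dots,s_n-\varepsilon$, in a cube of side $2kA+A=NA$. By the choice of $\varepsilon$, Proposition 2 gives a packing in $[0,NA]^d$ with the full side lengths and integer corners. By Proposition 3, cubes of sides $s_1,\dots,s_n$ can be packed in a cube of side $A$.

Divide all lengths by $m$, and put $\eta=2b/m=1/(n+2)$. We get cubes of sides $a_i-\eta$ packed in a cube of side $h+\eta$. A second application of Proposition 2 finishes the proof. ∎

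In the converse direction, the items may occur anywhere in the packing, whereas the order of their tethers along the stem is fixed. When $d=2$, this order is a real constraint, as the tethers cannot cross. We route them along the boundaries of nested sets, in the spirit of the drawings with prescribed vertex positions of Pach & Wenger [15].

We use two standard topological facts about $\mathbb R^d$, $d\ge2$. First, the complement of a compact contractible polyhedron is connected, by Alexander duality [13]. Second, every component of the complement of a compact connected set has a connected boundary. This is the Phragmén–Brouwer property, a consequence of simple connectivity (see [14] for the plane).

**Proposition 7.** *If $(a_1,\dots,a_n;h)$ is a yes-instance of $d$-Cube Packing, then $\operatorname{cub}(T)\le d$.*

*Proof.* It suffices to place the item skeletons and the tethers so that the following holds.

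> $(P)$ The tree $S$ is a subgraph of $D$, each item skeleton being translated by an even vector. The domains of the skeletons are pairwise disjoint, and no domain meets a part of $S$ other than its own skeleton.

Indeed, Observation 4 then gives a representation of the double of $S$, and Proposition 5 adds the snakes. Each snake is at distance more than $1$ from the complement of the doubled domain of its block, so no unwanted adjacency appears.

**Placing the items.** Use Proposition 2 with $\eta=0$, and scale by $m$. This gives a packing of cubes
$$C_i=P_i+[0,a_im]^d\subseteq[0,hm]^d,\qquad P_i\in m\mathbb Z^d .$$
Inside $C_i$, define the cubes
$$B_i=P_i+[b,a_im-b]^d,\qquad E_i=P_i+[0,b]^d,\qquad R_i=P_i+[b-1,b]^d .$$
The cube $B_i$ has side $s_i$. Translate the skeleton of item $i$ so that its domain is the interior of $\langle B_i\rangle$. The translation vector is even, and the terminal is now at $\langle P_i+b\mathbf 1\rangle$. The small cube $R_i$ is reserved for adjusting the length of the tether.

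**The nested sets.** There is a tree $F\subseteq[0,hm]^d$, made of vertices and edges of the grid $m\mathbb Z^d$, that contains $0,P_1,\dots,P_n$ and avoids the interiors of all the $C_j$. To find it, join $0$ to each $P_i$ by a grid path. Replace each portion through the interior of a cube $C_j$ by a grid path on the boundary of $C_j$. Then take a spanning tree of the union.

Put $K_0=F$ and $K_i=K_{i-1}\cup E_i\cup B_i$. Each $K_i$ is a union of faces of the grid $b\mathbb Z^d$. The set $E_i\cup B_i$ consists of two cubes sharing a corner. It meets $K_{i-1}$ in $E_i\cap F$, which consists of $P_i$ and the initial parts of some edges at $P_i$. By induction, every $K_i$ is contractible, and so its complement is connected.

Every $K_j$ contains $0$ and lies in the nonnegative orthant. For $j<i$, it also contains $P_i$ and avoids the interior of $C_i$. Hence
$$\operatorname{dist}(-t\mathbf 1,K_j)=t\qquad\text{for all } j \text{ and } t\ge0, \tag{2}$$
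and, for $j<i$,
$$\operatorname{dist}(P_i+t\mathbf 1,K_j)=t\quad(0\le t\le b),\qquad \operatorname{dist}(R_i\cup B_i,K_j)\ge b-1>n. \tag{3}$$

We claim that, *for each $i\in[n]$, there is a path $\pi_i$ in the unit grid from $-i\mathbf 1$ to $P_i+i\mathbf 1$, all of whose points are at distance exactly $i$ from $K_{i-1}$.*

The points at distance at most $i$ from $K_{i-1}$ form a connected finite union of unit grid cubes. Let $U$ be the unbounded component of the complement of this set. The boundary $\partial U$ is a connected union of facets of unit grid cubes, so the grid edges in $\partial U$ form a connected graph. All points of $\partial U$ are at distance $i$ from $K_{i-1}$. It remains to show that both prescribed ends belong to $\partial U$.

For $-i\mathbf 1$, this follows from (2). For the other end, recall that the complement of $K_{i-1}$ is connected. Thus there is a sequence of cubes of the grid $b\mathbb Z^d$, leading from $E_i$ to infinity, in which consecutive cubes share a facet not contained in $K_{i-1}$. The polygonal line through their centres stays at distance at least $b/2>i$ from $K_{i-1}$. Hence the centre $P_i+\frac b2\mathbf 1$ of $E_i$ belongs to $U$. By (3), so does $P_i+t\mathbf 1$ for $i<t\le b/2$. Therefore $P_i+i\mathbf 1\in\partial U$, and the claim is proved.

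**The routes.** Let $\rho_i$ consist of $\pi_i$ followed by the diagonal segment from $P_i+i\mathbf 1$ to $P_i+(b-1)\mathbf 1$. All routes lie in $[-n,hm+n]^d$. They have the following properties.

- If $i<j$, then $\pi_i$ and $\pi_j$ are disjoint. Indeed, the points of $\pi_i$ are at distance at most $i$ from $K_{j-1}$.
- If $j>i$, then $\pi_j$ avoids $E_i\cup B_i\subseteq K_{j-1}$. So it avoids $R_i$, $B_i$ and the diagonal part of $\rho_i$.
- If $j\le i$, then by (3), $\pi_j$ avoids the same three sets, except that $\pi_i$ ends where the diagonal part of $\rho_i$ begins.
- By (2), $\rho_i$ meets the segment from $-b\mathbf 1$ to $-\mathbf 1$ only at its first point.

Thus the sets $\rho_i\cup R_i\cup B_i$ are pairwise disjoint. Each $\rho_i$ is a simple path that avoids $B_i$ and meets $R_i$ only at its last point.

Replace each step of $\rho_i$, from an integer point $x$ to $x+\delta$, by the zigzag $W(\langle x\rangle,\delta,g)$. Here $\delta=\pm e_j$ or $\delta=\mathbf 1$. Two disjoint steps are at distance at least $1/2$, and so are a step and a grid cube disjoint from it. The map $\langle\cdot\rangle$ multiplies distances by $g>4$, while a zigzag deviates from its segment by at most $1$. Hence the resulting walks lie in $\Omega$ and are pairwise disjoint. They avoid all the cubes $\langle B_j\rangle$ and $\langle R_j\rangle$, except that the $i$-th walk ends at the lower corner of $\langle R_i\rangle$.

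Only the first zigzag of a walk can meet the stem. Its direction is $+e_j$ for some $j$, since a step in direction $-e_j$ from $-i\mathbf 1$ increases the distance to $K_{i-1}$. Along this zigzag, coordinate $j$ increases and no other coordinate exceeds its initial value. So it meets the stem only at $\langle-i\mathbf 1\rangle$.

The route $\rho_i$ visits fewer than $A^d$ integer points. Its walk therefore contains a path from $\langle-i\mathbf 1\rangle$ to $x_i=\langle P_i+(b-1)\mathbf 1\rangle$ of some length $\ell_i\le gA^d-g$. Both ends are even points, so $\ell_i$ is even.

**Adjusting the lengths.** It remains to join $x_i$ to the terminal $x_i+g\mathbf 1$ by a path with exactly $gA^d-\ell_i$ edges, running through the interior of $\langle R_i\rangle=x_i+[0,g]^d$.

Start with the straight path, which has $g$ edges, and put $w=(1,-1,\dots,-1)$. There are $g/4$ even integers $t$ with $g/4\le t<3g/4$. For each of them, we may replace the edge from $x_i+t\mathbf 1$ to $x_i+(t+1)\mathbf 1$ by a detour. The detour takes $\beta$ steps in direction $w$, one step in direction $\mathbf 1$, and $\beta$ steps in direction $-w$, where $0\le\beta\le g/8$.

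These detours lie in the interior of $\langle R_i\rangle$. They yield a simple path, because $\mathbf 1$ and $w$ are linearly independent. Each detour adds $2\beta$ edges, so every even length between $g$ and $g+g^2/16$ can be obtained. As $g\ge16A^d$, this includes $gA^d-\ell_i$.

All tethers now have their prescribed length, and $(P)$ holds. ∎

*Proof of Theorem 1.* The problem is in NP. A certificate consists of $d$ unit interval graphs on the vertex set of the input tree, whose edge sets intersect in the edge set of the tree.

For fixed $d$, the numbers $A,k,1/\varepsilon,L$ and $g$ are bounded by a polynomial in $n+h$. Each block is constructed in time polynomial in $gA$, there are $N^d-1+n$ blocks, and each tether has $gA^d$ edges. Since the packing instance is written in unary, $T$ is constructed in polynomial time. By Propositions 6 and 7, the instance has a packing if and only if $\operatorname{cub}(T)\le d$. ∎

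The case $d=2$, which uses only the square packing theorem [10], also limits how far the approximation of [1] can be improved.

**Corollary 8.** *Computing the cubicity of a tree is NP-hard. Unless P = NP, it cannot be approximated in polynomial time within any factor smaller than $3/2$.*

## 3 Conclusion

We proved that recognizing trees of cubicity at most $d$ is NP-complete for every fixed $d\ge2$. Together with [1], this shows that the cubicity of trees has a constant-factor approximation but, unless P = NP, no approximation scheme. Our reduction only separates $d$ from $d+1$, which leaves room for much better approximations when the cubicity is large.

**Question 1.** Can the cubicity of a tree be approximated in polynomial time within an additive constant?

Our blocks contain breadth-first trees whose branching we do not control. It would be interesting to know how much branching the hardness requires.

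**Question 2.** Is Tree $2$-Cubicity NP-complete on trees of bounded pathwidth?

## References

1. J. Babu, M. Basavaraju, L. S. Chandran, D. Rajendraprasad, N. Sivadasan. Approximating the cubicity of trees. arXiv:1402.6310, 2014.
2. S. N. Bhatt, S. S. Cosmadakis. The complexity of minimizing wire lengths in VLSI layouts. *Inform. Process. Lett.* 25, 1987.
3. S. K. Bhore, D. Chakraborty, S. Das, S. Sen. On local structures of cubicity 2 graphs. arXiv:1603.09570, 2016.
4. S. Bhore, M. Löffler, S. Nickel, M. Nöllenburg. Unit disk representations of embedded trees, outerplanar and multi-legged graphs. arXiv:2103.08416, 2021.
5. C. Bowen, S. Durocher, M. Löffler, A. Rounds, A. Schulz, C. D. Tóth. Realization of simply connected polygonal linkages and recognition of unit disk contact trees. *Graph Drawing*, 2015.
6. H. Breu. *Algorithmic aspects of constrained unit disk graphs*. PhD thesis, University of British Columbia, 1996.
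7. P. Chalermsook, B. Laekhanukit, D. Nanongkai. Graph products revisited: tight approximation hardness of induced matching, poset dimension and more. *SODA*, 2013.
8. L. S. Chandran, C. Mannino, G. Oriolo. On the cubicity of certain graphs. *Inform. Process. Lett.* 94, 2005.
9. J. Cleve. Weak unit disk contact representations for graphs without embedding. arXiv:2010.01886, 2020.
10. J. Y.-T. Leung, T. W. Tam, C. S. Wong, G. H. Young, F. Y. L. Chin. Packing squares into a square. *J. Parallel Distrib. Comput.* 10, 1990.
11. Y. Lu, D. Z. Chen, J. Cha. Packing cubes into a cube is NP-hard in the strong sense. *COCOON*, 2013.
12. Y. Lu, D. Z. Chen, J. Cha. Packing cubes into a cube in $(D>3)$-dimensions. *COCOON*, 2015.
13. J. R. Munkres. *Elements of Algebraic Topology*. Addison-Wesley, 1984.
14. M. H. A. Newman. *Elements of the Topology of Plane Sets of Points*, 2nd edition. Cambridge University Press, 1951.
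15. J. Pach, R. Wenger. Embedding planar graphs at fixed vertex locations. *Graphs Combin.* 17, 2001.
16. F. S. Roberts. On the boxicity and cubicity of a graph. In *Recent Progress in Combinatorics*, Academic Press, 1969.
17. M. Yannakakis. The complexity of the partial order dimension problem. *SIAM J. Algebraic Discrete Methods* 3, 1982.
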